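\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newcommand{\proj}{\mathbf{P}}
\newcommand{\Gm}{\mathbf{G}_m}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\Res}{\mathrm{R}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\sm}{\mathrm{sm}}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Spin}{Spin}

\theoremstyle{plain}
\newtheorem{theoremi}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}

\begin{document}

\title{Conjugacy of parabolic subgroups over imperfect fields}
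\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{parabolic subgroup scheme, imperfect field, homogeneous space}
\subjclass[2020]{Primary: 14M17, Secondary: 14L15, 20G15}

\begin{abstract}
Over an imperfect separably closed field, we determine when the geometric
conjugacy class of a non-smooth parabolic subgroup splits into finitely many
rational classes. The answer covers all types and all characteristics, and
finiteness occurs only in characteristics two and three. The main step is an
inseparable analogue of Wolf's finiteness theorem for real group orbits on flag
manifolds. We also show that, over any imperfect field, the largest smooth
subgroups of parabolic subgroups of general linear groups are exactly the unit
groups of finite-dimensional algebras.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

All groups considered here are affine group schemes of finite type over a field
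$k$ of characteristic $p>0$. A subgroup $P$ of a reductive group $G$ is
\emph{parabolic} if $G/P$ is proper; it need not be smooth.

Over an algebraically closed field, parabolic subgroups were classified by
Wenzel \cite{Wen} and Haboush--Lauritzen \cite{HL} when $p\geq5$ or $G$ is
simply laced, and by Maccan \cite{Mac1,Mac2} in the remaining cases. For
\emph{smooth} parabolic subgroups, a theorem of Borel and Tits \cite{BT} carries
such a classification to any field: two of them which are geometrically
conjugate are conjugate under $G(k)$.

Brion, Maccan and Srimathy \cite{BMS} have recently classified the varieties
$G/P$ over an arbitrary field. They found that the conjugacy theorem fails over
imperfect fields, even separably closed ones. For every split adjoint group of
rank at least two, they construct a $P$ such that $G(k)$ has infinitely many
orbits on $(G/P)(k)$. They ask for a description of these orbits, that is, of the
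rational conjugacy classes of parabolic subgroups. They also ask for the largest
smooth subgroups of parabolic subgroups.

Our main result decides exactly when there are finitely many classes. Let $G^1$
be the Frobenius kernel of $G$. In type $G_2$ and characteristic $3$, let $N$ be
the kernel of the very special isogeny. We call a smooth parabolic subgroup of a
simple group \emph{(co)minuscule} if it is the whole group, or if it is maximal
and attached to a minuscule or cominuscule node.

\begin{theoremi}\label{main}
Let $k$ be imperfect and separably closed. Let $G$ be simple and adjoint, and let
$P$ be a non-smooth parabolic subgroup containing a Borel subgroup. Then $G(k)$
has finitely many orbits on $(G/P)(k)$ if and only if
\[
[k:k^p]=p,\qquad P\subseteq G^1P_\red,
\]
and one of the following holds:
\begin{enumerate}
\item $p=2$;
\item $p=3$ and $P=R\cap G^1P_\red$, where $R\supset P_\red$ is a smooth
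parabolic subgroup such that $P_\red$ has (co)minuscule image in every simple
adjoint quotient of $R$;
\item $p=3$, $G$ is of type $G_2$ and $P=NP_\red$.
\end{enumerate}
\end{theoremi}

Over such a field every variety $G/P$ has a rational point fixed by a Borel
subgroup, so the assumption on $P$ only fixes a base point. The case of a
semisimple adjoint group follows by taking products.

In characteristic two there is no condition on the root system, and the exotic
parabolic subgroups of \cite{Mac1} need no separate treatment. This is due to the
following result.

\begin{theoremi}\label{wolf}
Let $k$ be separably closed of characteristic $2$, with $[k:k^2]=2$, and let
$K=k^{1/2}$. For every reductive $k$-group $G$ with Borel subgroup $B$, the set
\[
G(k)\backslash G(K)/B(K)
\]
is finite.
\end{theoremi}

This applies, for instance, to the separable closure of a local or global field
of characteristic $2$. For the extension $\mathbf C/\mathbf R$, the corresponding
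statement is Wolf's theorem \cite{Wol}. Its proof finds a real maximal torus in
the intersection of a Borel subgroup with its conjugate. Here there is no
conjugation, and a Borel $K$-subgroup may contain no nontrivial $k$-torus.

We use instead the induction on minimal parabolic subgroups by which Matsuki
\cite{Mat} and Knop \cite{Kno} reproved the finiteness theorem of Brion and
Vinberg for spherical varieties. The new difficulty is that orbit maps are
inseparable, so that a single geometric orbit could contain infinitely many
rational ones. It is overcome in Lemma \ref{line}.

Our last result answers the second question of \cite{BMS} for general linear
groups. It also shows that no explicit list of conjugacy classes can be expected
in general. We write $P^\sm$ for the largest smooth subgroup of $P$.

\begin{theoremi}\label{smooth}
Let $k$ be any imperfect field.
\begin{enumerate}
\item A $k$-group is isomorphic to $P^\sm$, for a parabolic subgroup $P$ of some
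$\GL_n$, if and only if it is the unit group of a finite-dimensional associative
$k$-algebra.
\item Let $p^m\geq 9$, and let $Q\subset G=\GL_{2n}$ be the stabiliser of an
$n$-dimensional subspace. Let $G^m$ be the $m$-th Frobenius kernel. Pairs of
$n\times n$ matrices over $k$, up to simultaneous conjugation, inject into the
set of $G(k)$-orbits on $(G/G^mQ)(k)$.
\end{enumerate}
\end{theoremi}

Two parts of the questions of \cite{BMS} are not settled here. We do not
enumerate the orbits in the finite cases, and we do not describe $P^\sm$ outside
type $A$.

Section 1 recalls the classification and proves a reduction to Levi subgroups.
Section 2 contains the proofs of Theorems \ref{main} and \ref{wolf}. The argument
is uniform in characteristic two and proceeds type by type in characteristic
three. Section 3 is devoted to Theorem \ref{smooth}.

\section{Preliminaries}

\subsection{Notation and conventions}
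In Sections 1 and 2 the field $k$ is imperfect and separably closed. We set
$k_m=k^{1/p^m}\subset\bar k$ and $K=k_1$, so that $[K:k]=[k:k^p]$.

We fix a semisimple group, a Borel subgroup and a maximal torus
$G\supset B\supset T$. We also fix root homomorphisms
$u_\gamma\colon\mathbf G_a\to U_\gamma$ attached to a Chevalley basis
$(X_\gamma)$ of $\g=\Lie G$. Simple roots are numbered as in \cite{Bou}. The
maximal smooth parabolic subgroup attached to a simple root $\alpha$ is
$P^\alpha$. The base point of a homogeneous space is denoted by $o$.

\subsection{Parabolic subgroups}\label{structure}
Let $P\supset B$ be a subgroup, and put $Q=P_\red$ and $X=G/P$. We use the
following facts.

(a) The subgroup $Q$ is a smooth parabolic subgroup. For each positive root
$\gamma$ outside its Levi subgroup, $U_{-\gamma}\cap P$ is the Frobenius kernel
of $U_{-\gamma}$ of some height $\varphi(\gamma)\geq0$. Moreover, $P$ is the
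product of these kernels and of $Q$; see \cite{Wen}, and \cite{BMS} for separably
closed fields. Thus $\varphi$ determines $P$, and $P\subseteq G^1Q$ if and only
if $\varphi\leq1$.

(b) The subgroup $P$ is its own normaliser \cite[\S2.2]{BMS}. Hence $X(k)$ is the
set of $k$-subgroups geometrically conjugate to $P$.

(c) Let $p=3$ and let $G$ be simple. By \cite{Mac2}, $P$ is an intersection of
subgroups $H_\alpha P^\alpha$, where each $H_\alpha$ is a Frobenius kernel or,
in type $G_2$ only, the preimage of $N$ under an iterated Frobenius morphism.
This is proved over $\bar k$, and holds over $k$ by (a). One says that $P$ is
\emph{standard} if all the $H_\alpha$ can be taken to be Frobenius kernels.

The map $G/Q\to X$ is bijective on $\bar k$-points, so we regard $X(k)$ as a
$G(k)$-stable subset of $(G/Q)(\bar k)$. It contains $u_{-\gamma}(a)o$ for every
$a\in k_{\varphi(\gamma)}$. If $P=G^mQ$, it is equal to $(G/Q)(k_m)$.

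\subsection{Weil restriction}
Let $F/k$ be a finite extension and $Y$ a quasi-projective $F$-variety. We always
give $Y(F)$ the topology induced by the Zariski topology of the Weil restriction
$\Res_{F/k}Y$. For example, $F$ has the topology of $k^{[F:k]}$.

If $Y$ is smooth and connected, then so is $\Res_{F/k}Y$ \cite[A.5]{CGP}. It has
dimension $[F:k]\dim Y$, and its $k$-points are dense. In particular, finitely
many orbits of a $k$-group of smaller dimension cannot cover $Y(F)$, or any dense
subset of it.

Since $k$ is separably closed, a smooth surjective morphism is surjective on
$k$-points. Consequently, if a rational point of a $G$-variety has smooth
stabiliser, then the rational points of its orbit form a single $G(k)$-orbit. We
call such an orbit \emph{separable}.

\subsection{Reduction to Levi subgroups}

\begin{lemma}\label{levi}
Let $S\subseteq T$ be a subtorus with centraliser $M$. Every $G(k)$-orbit in
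$X(k)$ meets $X^S(k)$ in finitely many $M(k)$-orbits.
\end{lemma}

\begin{proof}
Let $x\in X(k)$. Let $H$ be the largest smooth connected subgroup of its
stabiliser, and let $T_x$ be a maximal torus of $H$. If $S$ fixes $g^{-1}x$, with
$g\in G(k)$, then $gSg^{-1}\subseteq H$. Maximal tori of $H$ are conjugate under
$H(k)$ \cite[C.2.3]{CGP}. So we may assume that $gSg^{-1}\subseteq T_x$, without
changing the point $g^{-1}x$.

Only finitely many homomorphisms $S\to T_x$ arise in this way, since they all
give the same weights in a faithful representation of $G$. Two elements $g$
inducing the same homomorphism lie in the same left coset of $M(k)$.
\end{proof}

\section{Classification}

\subsection{Necessary conditions}

\begin{lemma}\label{necessary}
If $P$ is not smooth and $G(k)$ has finitely many orbits on $X(k)$, then
$p\leq3$, $[K:k]=p$ and $\varphi\leq1$.
\end{lemma}

\begin{proof}
Let $\gamma$ be a root with $m=\varphi(\gamma)\geq1$. Apply Lemma \ref{levi} to
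the torus $S=(\ker\gamma)^0_\red$. It fixes the points $u_{-\gamma}(a)o$ with
$a\in k_m$. These lie on the projective line $Mo$, on which $M(k)$ acts through
$\PGL_2(k)$. So finitely many $\PGL_2(k)$-orbits cover $k_m$. Every finite
subextension of $k_m/k$ therefore has degree at most $\dim\PGL_2=3$. This gives
$[k_m:k]\leq3$, and the three assertions follow.
\end{proof}

For the rest of this section we assume that $[K:k]=p\leq3$, and we write
$K=k(s)$. The group $\PGL_2(k)$ is transitive on $K\setminus k$, because
$1,s,z,sz$ are linearly dependent over $k$ for every $z\in K$. For $p=3$ this
action is also free, because a fixed point of a nontrivial element has degree at
most $2$ over $k$.

\subsection{Ingredients for the proof}

\begin{lemma}\label{line}
Let $H$ be a smooth $k$-group and $\rho\colon H\to\Res_{K/k}\PGL_2$ a
homomorphism, and put $\Lambda=\rho(H(k))$. If finitely many $\Lambda$-orbits
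cover a nonempty open subset of $\proj^1(K)$, then $\Lambda$ has finitely many
orbits on $\proj^1(K)$.
\end{lemma}

\begin{proof}
We may assume that $H$ is connected. Let $S=\rho(H)$. Then $\Lambda$ is dense in
$S$, although it may have infinite index in $S(k)$. One of the $\Lambda$-orbits
is dense, so $\dim S\geq p$.

Let $\Omega$ be the union of the $\Lambda$-translates of the given open set. It
consists of finitely many orbits. Its complement $\Gamma$ is closed and stable
under $\Lambda$, hence under $S(k)$. We may assume that $\Gamma$ is infinite.

\textbf{Step 1: the group $S$ contains a nontrivial torus.}
Otherwise $S$ is unipotent. The image $U$ of $S_K$ in $\PGL_{2,K}$ then has
dimension at most one, and comparing dimensions gives $S=\Res_{K/k}U$. Over
$\bar k$, the group $U$ is conjugate to the group of translations. Hence $U(K)$
is transitive on $\proj^1(K)$ minus at most one point. So $\Gamma$ has at most
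one point, a contradiction.

\textbf{Step 2: the solvable case.}
After a change of coordinate over $K$, the group $S$ contains the torus $\Gm$ of
homotheties $z\mapsto tz$, $t\in k^\times$. By \cite[2.1.8]{CGP}, $S$ has an open
cell $V_-\times Z\times V_+$ with smooth connected factors. Here
$Z\subseteq\Res_{K/k}\Gm$ is the centraliser of the homotheties, and $V_\pm$ lie
in the Weil restrictions of the two root groups.

The groups $V_\pm(k)\subseteq K$ are vector spaces over the field generated by
$Z(k)$. Neither is equal to $K$, since $\Gamma$ is infinite. If $Z\neq\Gm$, that
field is $K$, so $V_\pm=0$. Then $S=Z=\Res_{K/k}\Gm$ by dimension, and
$\Gamma\subseteq\{0,\infty\}$. This is excluded, so $Z=\Gm$.

Suppose that one of $V_\pm$ is zero, say $V_-$. Then $V=V_+(k)$ is a
$k$-hyperplane of $K$, and
\[
S(k)=\{z\mapsto tz+v : t\in k^\times,\ v\in V\}.
\]
This group has the three orbits $\{\infty\}$, $V$ and $K\setminus V$. It acts
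freely on the last one, which is contained in $\Omega$. Hence $\Lambda$ has
finite index in $S(k)$, and we are done.

\textbf{Step 3: if $V_+$ and $V_-$ are nonzero, then $S=\PGL_{2,k}$ after
rescaling the coordinate.}
Let $p=3$, and let $e,h,f$ be the usual basis of $\Lie\PGL_2$. For $a\in V_+(k)$
and $b\in V_-(k)$, the bracket $[ae,bf]=abh$ lies in $\Lie Z=kh$. Thus $ab\in k$,
and after rescaling we have $V_+(k)=V_-(k)=k$.

Let $p=2$. The set $\Gamma\cap K^\times$ is a nonempty proper closed cone in
$k^2\setminus\{0\}$, hence a finite union of punctured lines. After rescaling,
$\proj^1(k)$ is an irreducible component of $\Gamma$. It is stable under $S(k)$
because $S$ is connected. So $S\subseteq\PGL_{2,k}$, with equality by dimension.

For $p=3$, the group $S(k)$ has two orbits and acts freely on
$K\setminus k\subseteq\Omega$. We conclude as in Step 2.

\textbf{Step 4: the case $p=2$ and $S=\PGL_{2,k}$.}
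As $K\setminus k\subseteq\Omega$, it suffices to show that $\Lambda$ is
transitive on $\proj^1(k)$.

Choose a maximal torus $T_H$ of $H$, with normaliser $N_H$, and a minimal
pseudo-parabolic subgroup $P_H\supseteq T_H$. The latter is solvable. In a
suitable coordinate over $k$, the torus $T_H$ maps onto the homotheties and $P_H$
fixes $\infty$. The image of $T_H(k)$ is $(k^\times)^q$ for some power $q$ of
$2$.

The translations in $\rho(P_H(k))$ therefore form a $k^q$-subspace
$V\subseteq k$. If $z\mapsto az+b$ lies in $\rho(P_H(k))$, its commutator with a
nontrivial homothety from $(k^\times)^q$ shows that $b\in V$. So the
$P_H(k)$-orbit of $0$ is $V$.

We have the Bruhat decomposition $H(k)=P_H(k)N_H(k)P_H(k)$
\cite[C.2.8]{CGP}. Since $\Lambda$ is dense in $\PGL_2$, it follows that
$\Lambda$ contains an element $\iota\colon z\mapsto c/z$, that
\[
\Lambda\cdot\infty=V\cup\{\infty\},
\]
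and that $V\neq0$. After rescaling over $k$ we may assume that $1\in V$.

We now use a form of Hua's identity. For distinct nonzero $a,b\in V$,
\[
a+\iota\bigl(\iota(a)+\iota(b)\bigr)=a+\frac{ab}{a+b}=\frac{a^2}{a+b}.
\]
So $a^2/x\in V$ for all $a,x\in V$ with $x\neq0$. Taking $a=1$ shows that
$V\setminus\{0\}$ is stable under inversion. Hence $a^2V\subseteq V$ for all
$a\in V$.

Suppose that $V\subseteq k^2$. Then $\Lambda$ preserves an infinite subset of
$\proj^1(k^2)$, so $\Lambda\subseteq\PGL_2(k^2)$. But $K$ has dimension $4$ over
$k^2$, so finitely many orbits of $\PGL_2(k^2)$ cannot cover $K\setminus k$. This
is a contradiction.

Thus $V$ contains some $a\notin k^2$. Then $k=k^2(a)=k^q(a)$, whence
$k^2\subseteq k^q[a^2]$. Therefore $V\supseteq k^2+k^2a=k$.
\end{proof}

We apply the lemma to two subsets $\cC\subseteq(G/B)(K)$, each with a field
$F_\alpha$ attached to every simple root.
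\begin{itemize}
\item $\cC=(G/B)(K)$, and $F_\alpha=K$ for all $\alpha$.
\item $p=3$, $G$ is of type $G_2$ and $\cC=(G/NB)(k)$. Here $F_{\alpha_1}=K$ for
the short root and $F_{\alpha_2}=k$ for the long root.
\end{itemize}
Let $\cG_\alpha\subseteq G(K)$ be the image of $\SL_2(F_\alpha)$ under the
homomorphism attached to $\alpha$. Let $\cG$ be the group generated by the
$\cG_\alpha$. Call \emph{$\alpha$-panel} a $G(K)$-translate of the set of
$K$-points of the Schubert line attached to $\alpha$.

In both cases $\cC=\cG o$, and for $y\in\cG$ the $\alpha$-panel through $yo$
meets $\cC$ in $y\cG_\alpha o\simeq\proj^1(F_\alpha)$. This follows from the
Bruhat decomposition. In the second case one applies it to $G/N$: the very
special isogeny cubes the short root coordinates and preserves the long ones, up
to signs.

\begin{proposition}\label{open}
If finitely many $G(k)$-orbits cover a nonempty open subset of $\cC$, then $G(k)$
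has finitely many orbits on $\cC$.
\end{proposition}

\begin{proof}
Call $U\subseteq\cG$ \emph{small} if $Uo$ meets finitely many $G(k)$-orbits. The
space $\cG$ is noetherian. So it suffices to show that every irreducible closed
subset $Y\subseteq\cG$ has a nonempty small open subset. We argue by descending
induction on the dimension of the closure of $Y$ in $\Res_{K/k}G$.

If $Y\cG_\alpha\subseteq Y$ for all $\alpha$, then $Y=\cG$ and the hypothesis
applies. Otherwise, for some $\alpha$, the closure of $Y\cG_\alpha$ is
irreducible and strictly contains $Y$. It has a nonempty small open subset $U'$.
The set
\[
U=\{y\in Y : y\cG_\alpha\cap U'\neq\emptyset\}
\]
is nonempty and open in $Y$. Let us show that it is small.

For $y\in U$, the $\alpha$-panel through $yo$ meets $U'o$. So these panels fall
into finitely many $G(k)$-orbits. It remains to see that each line
$y\cG_\alpha o$ meets finitely many orbits.

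Choose $h\in\cG_\alpha$ with $yh\in U'$. Then $yhu_{-\alpha}(z)\in U'$ for all
$z$ in a nonempty open subset of $F_\alpha$. Hence finitely many orbits cover a
nonempty open subset of the line. If $F_\alpha=k$, this subset is cofinite and we
are done.

If $F_\alpha=K$, the line is the whole panel. Its stabiliser in $G(k)$ is closed,
hence is the group of $k$-points of a smooth subgroup $H\subseteq G$. This
subgroup acts on the panel through a homomorphism $H\to\Res_{K/k}\PGL_2$. Two
points of the panel which are conjugate under $G(k)$ are conjugate under $H(k)$,
so Lemma \ref{line} applies.
\end{proof}

\subsection{Characteristic two}

\begin{proof}[Proof of Theorem \ref{wolf}]
We use induction on the semisimple rank, and may assume that $G$ is simple and
simply connected. Let $\theta$ be the highest root. The coroot $\theta^\vee$
defines a grading
\[
\g=\g_{-2}\oplus\g_{-1}\oplus\g_0\oplus\g_1\oplus\g_2,\qquad
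\g_{\pm2}=kX_{\pm\theta}.
\]
Let $Q$ be the smooth parabolic subgroup with Lie algebra
$\mathfrak q=\g_{\geq0}$. Let $L'$ be the derived group of its Levi subgroup; it
commutes with $U_{\pm\theta}$. Put $u=u_{-\theta}(s)$.

We claim that the morphism
\[
\mu\colon G\times\Res_{K/k}\mathbf A^1\longrightarrow\Res_{K/k}(G/Q),\qquad
(g,z)\longmapsto g\,u_{-\theta}(z)o
\]
is smooth at $(1,s)$. The tangent space of the target at $uo$ is
$\g_K/\Ad(u)\mathfrak q_K$. Since $\Ad(u)$ preserves the parity of degrees, this
space is the sum of an even part and an odd part. The even part is spanned over
$K$ by $X_{-\theta}$, and is reached by the second factor.

For the odd part, note that $x\mapsto[X_{-\theta},x]$ is a bijection
$\g_1\to\g_{-1}$. Indeed, the relevant root strings have two elements, so the
structure constants are $\pm1$. Moreover $\Ad(u)x=x+s[X_{-\theta},x]$ for
$x\in\g_1$. The odd part is thus identified with $\g_{-1}\otimes K$ by
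\[
(\g_1\oplus\g_{-1})\otimes K\longrightarrow\g_{-1}\otimes K,\qquad
(x,y)\longmapsto y-s[X_{-\theta},x].
\]
As $K=k\oplus ks$, this map is already surjective on $\g_1\oplus\g_{-1}$. The
claim follows.

Hence $\mu(G(k)\times(K\setminus k))$ contains a nonempty open subset of
$(G/Q)(K)$. Next, $\SL_2(k)$ is transitive on $K\setminus k$. Indeed, if
$ad-bc=1$, then
\[
\frac{as+b}{cs+d}\in k+\frac{s}{(cs+d)^2},
\]
and $(cs+d)^2$ takes every value in $k^\times$. So the single orbit $G(k)uo$
contains a nonempty open subset of $(G/Q)(K)$.

The fibre of $G/B\to G/Q$ over $uo$ is the translate by $u$ of the flag variety
of $L'$. Since $L'$ commutes with $u$, the induction hypothesis shows that
$L'(k)$ has finitely many orbits on its $K$-points. Therefore finitely many
$G(k)$-orbits cover a nonempty open subset of $(G/B)(K)$. We conclude by
Proposition \ref{open}.
\end{proof}

\subsection{Characteristic three: standard subgroups}
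Let $p=3$, let $G$ be adjoint, and let $P$ be standard with $\varphi\leq1$. Then
$P=R\cap G^1Q$ for a smooth parabolic subgroup $R\supseteq Q$. As $G(k)$ is
transitive on $(G/R)(k)$, its orbits on $X(k)$ correspond to those of $R(k)$ on
$(R/P)(k)=(R/Q)(K)$.

The centre of a Levi subgroup of $R$ is a split torus. So $R(k)$ surjects onto
the product of the groups of $k$-points of the simple adjoint quotients of $R$.
We are thus reduced to the following statement.

\begin{proposition}\label{three}
Let $p=3$, let $G$ be simple and adjoint, and let $Q\supseteq B$ be a smooth
parabolic subgroup. Then $G(k)$ has finitely many orbits on $(G/Q)(K)$ if and
only if $Q$ is (co)minuscule.
\end{proposition}

\subsubsection{Necessity}
Suppose that $Q$ is not (co)minuscule. By Lemma \ref{levi}, it suffices to find a
Levi subgroup $M\supseteq T$ of semisimple rank two with
\[
3\dim Mo>\dim M/Z(M).
\]
This holds if $M$ is of type $G_2$, since $15>14$. It also holds if $M$ is of
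type $A_2$ or $B_2$ and has no root in common with the Levi subgroup of $Q$,
since $9>8$ and $12>10$. For $G$ not of type $G_2$, we obtain such an $M$ from
the plane spanned by the following two roots.
\begin{itemize}
\item If $Q\subseteq P^\alpha\cap P^{\alpha'}$ with $\alpha\neq\alpha'$, take
$\alpha$ and the sum of the other simple roots on the path from $\alpha$ to
$\alpha'$.
\item If $Q$ is maximal and $G$ is simply laced, the unipotent radical of $Q$ is
not commutative. Take two of its roots whose sum is a root.
\item If $Q=P^{\alpha_j}$ in type $B_n$ or $C_n$, then $1<j<n$. Take
$\varepsilon_1-\varepsilon_n$ and $\varepsilon_2+\varepsilon_n$.
\item If $Q=P^{\alpha_j}$ in type $F_4$, take $\alpha_1$ and
$\alpha_1+3\alpha_2+4\alpha_3+2\alpha_4$ for $j=1$. For $j>1$, take
$\alpha_1+\alpha_2+\alpha_3+\alpha_4$ and $\alpha_2+2\alpha_3+\alpha_4$.
\end{itemize}

\subsubsection{Classical types}
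Let $\mathcal S_r$ be the category of finite-dimensional $k$-vector spaces $V$
with a chain of $K$-subspaces $W_1\subseteq\dots\subseteq W_r\subseteq V_K$. Its
objects are representations of a species, whose valued graph is $G_2$ for $r=1$
and of type $\widetilde G_2$ for $r=2$. The theorems of Dlab and Ringel \cite{DR}
give the following two facts.
\begin{itemize}
\item The category $\mathcal S_1$ has finitely many indecomposable objects.
\item The category $\mathcal S_2$ has finitely many indecomposable objects with
given $(\dim V,\dim W_1,\dim W_2)$, unless this vector is a multiple of
$(3,1,2)$.
\end{itemize}
The first fact settles the Grassmannians.

In types $B$, $C$ and $D$, the space $V$ has a nondegenerate symmetric or
alternating form. We must classify totally isotropic subspaces $W\subset V_K$
which are either lines or maximal. It is enough to do so up to isometry.

\emph{Lines.} Let $W$ be spanned by $w_0+sw_1+s^2w_2$, and let $V_0\subseteq V$
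be the span of the $w_i$. By Witt's theorem, we need only classify $(V_0,W)$
together with the restricted form. The pair $(V_0,W)$ is determined up to
isomorphism by $\dim V_0$. If $\dim V_0\leq2$, a symmetric form for which $W$ is
isotropic vanishes. The alternating forms then make up at most two orbits under
scalars.

If $\dim V_0=3$, we may take $V_0=K$, with $W\subset K\otimes_kK$ spanned by
$w=(s\otimes1-1\otimes s)^2$. This line is stable under $K^\times$. The symmetric
forms for which it is isotropic form a $3$-dimensional space. Since $w^2=0$, they
are the forms $\tau(cxy)$ with $c\in K$, where $\tau\colon K\to k$ is a fixed
nonzero linear form. An element $\lambda\in K^\times$ multiplies $c$ by
$\lambda^{-2}$. It also acts by $\lambda^{-2}$ on
$\Lambda^2V_0^*\simeq V_0\otimes\det V_0^*$. Every element of $K$ is a square, so
there are two orbits of forms in both cases.

\emph{Maximal subspaces.} Suppose that $g\in\GL(V)$ maps $(W,W^\perp)$ to
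$(W',W'^\perp)$. Then $a=g^*g$ is self-adjoint and preserves $W$. The residue
fields of $k[a]$ are separably closed, so $a=b^2$ for some $b\in k[a]$. The
element $gb^{-1}$ is an isometry taking $W$ to $W'$. It therefore suffices to
count the objects $(V,W\subseteq W^\perp)$ of $\mathcal S_2$. If $W=W^\perp$,
these come from $\mathcal S_1$ and we are done.

Otherwise $\dim W^\perp/W=1$. In a decomposition into indecomposables, exactly
one summand $E$ has $W_1\neq W_2$, and the others come from $\mathcal S_1$. There
are finitely many possibilities for $E$, except perhaps for the dimension vector
$(3,1,2)$.

The form identifies our object with its dual. Its component $E\to E^*$ is an
isomorphism, because no other summand of the dual is isomorphic to $E$. So in the
remaining case $E$ is a $3$-dimensional quadratic space, with an isotropic
$K$-line and its orthogonal. This is covered by the case of lines.

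\subsubsection{Types $E_6$ and $E_7$}
We have $K\otimes_k\bar k=\bar k[\epsilon]/(\epsilon^3)$, with
$s\otimes1=s+\epsilon$. Thus the $\bar k$-points of $\Res_{K/k}(G/Q)$ are the
$2$-jets of curves in $G/Q$. We show that the jets coming from $(G/Q)(K)$ lie in
finitely many $G$-orbits, all separable.

Write $\g=V\oplus\mathfrak l\oplus\mathfrak n$. Here $\mathfrak l$ is the Lie
algebra of the Levi subgroup $L$ of $Q$, and $\mathfrak n$ is that of its
commutative unipotent radical. We identify $V$ with the open cell of $G/Q$.

\textbf{Step 1: orbits in $V$.}
By \cite{RRS}, every $L$-orbit in $V$ contains a sum $e$ of root vectors for $j$
mutually orthogonal roots, and is determined by $j$. One has $j\leq2$ in type
$E_6$ and $j\leq3$ in type $E_7$. The diagonal $\SL_2$ attached to these roots
gives weight decompositions
\[
V=V_2\oplus V_1\oplus V_0,\qquad
\mathfrak l=\mathfrak l_1\oplus\mathfrak l_0\oplus\mathfrak l_{-1},\qquad
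\mathfrak n=\mathfrak n_0\oplus\mathfrak n_{-1}\oplus\mathfrak n_{-2},
\]
with $e\in V_2$. All weights are at most $2=p-1$, so $\g$ is a semisimple
$\SL_2$-module. It follows that
\[
[e,\mathfrak l]=V_2\oplus V_1,\qquad [e,[e,\mathfrak n]]=V_2,\qquad
\dim\mathfrak l_{-1}=\dim V_1.
\]
The parabolic subgroup of $L$ with Lie algebra
$\mathfrak l_0\oplus\mathfrak l_1$ preserves $V_2$. Hence
$\dim Le\leq\dim V_1+\dim V_2$. So the orbit $Le$ is separable, with tangent
space $V_2\oplus V_1$ at $e$. This step applies equally to the spinor variety of
type $D_5$.

\textbf{Step 2: reduction to $V_1$.}
Any $K$-point of $G/Q$ can be moved into $V$ by $G(k)$. Write it as
$x=x_0+x_1s+x_2s^2$, with $x_i\in V$. Its jet is
\[
x+\vartheta\epsilon+\eta\epsilon^2,\qquad\vartheta=x_1+2x_2s,\quad\eta=x_2.
\]
The $K$-point $\vartheta$ lies in one of the orbits $Le$, which is defined over
$k$. So its own jet $\vartheta+2\eta\epsilon$ lies in $Le$, and $\eta$ is tangent
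to this orbit.

Over $\bar k$, we may therefore move our jet to $e\epsilon+\eta\epsilon^2$, with
$\eta\in V_2\oplus V_1$. The stabiliser of the $1$-jet $e\epsilon$ is
$C\ltimes R_u(Q)$, where $C$ is the stabiliser of $e$ in $L$, which is smooth. An
element $n\in\mathfrak n\simeq R_u(Q)$ adds $\pm\frac12[e,[e,n]]$ to $\eta$.

Hence the $G$-orbits of these jets correspond to the $C$-orbits in
$(V_2\oplus V_1)/V_2=V_1$. The stabiliser of a jet is an extension of the
corresponding stabiliser in $C$ by a vector group. It remains to show that $C$
has finitely many orbits on $V_1$, all separable.

\textbf{Step 3: orbits in $V_1$.}
We have $V_1=0$ for $j=0$ and $j=3$. For $j=1,2$, the normaliser of $V_2$ in $L$
is the maximal parabolic subgroup of Step 1. So $C$ acts on $V_1$ through the
stabiliser of $e$ in its Levi subgroup $L_0$. For $j=2$, the space $V_2$ is the
vector representation of $L_0$ and $e$ is anisotropic. Moreover, $C$ contains a
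one-parameter subgroup of weight $2-i$ on $V_i$. The image of $C^0$ is thus as
follows.
\[
\begin{array}{c|c|c|c|l}
G&j&\text{type of }L_0&\dim V_1&\text{image of }C^0\\\hline
E_6&1&A_4&10&\Gm\cdot\SL_5,\text{ exterior square}\\
E_7&1&D_5&16&\Gm\cdot\Spin_{10},\text{ half-spin module}\\
E_6&2&D_4&8&\Gm\cdot\Spin_7,\text{ spin module}\\
E_7&2&D_5&16&\Gm\cdot\Spin_9,\text{ spin module}
\end{array}
\]
The first two lines are covered by Step 1, applied in types $D_5$ and $E_6$.

In the last two lines there is an invariant quadratic form $q$. The orbits in
characteristic different from $2$ were found by Igusa \cite{Igu}. For
$\Gm\cdot\Spin_7$, the nonzero orbits are the highest weight vectors and the set
$\{q\neq0\}$. For $\Gm\cdot\Spin_9$ there is one more, formed by the remaining
null vectors. Highest weight orbits in minuscule modules are separable.

In particular, $\Lie(\Spin_7)\cdot v$ has dimension $7$ for a highest weight
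vector $v$. By semicontinuity, the same holds when $q(v)\neq0$. Together with the
scalars, this gives separability of the open orbit.

For $\Spin_9$, restrict to $\Spin_8$ and take $v=(v_+,v_-)$ with both half-spinors
anisotropic. By triality and the previous case, $\Lie(\Spin_8)\cdot v$ has
dimension $14$. The other elements of $\Lie\Spin_9$ act by Clifford
multiplication, and move $v_+$ in an arbitrary direction because $v_-$ is
anisotropic. In particular they change $q(v_+)$. So $\Lie(\Spin_9)\cdot v$ has
dimension $15$. Such vectors $v$ occur in both of the two largest orbits, which
are therefore separable. This completes the proof of Proposition \ref{three}.
\qed

\subsection{Characteristic three: type $G_2$}
Let $P$ be non-standard with $\varphi\leq1$, and write it as in
\S\ref{structure}(c). If some $H_\alpha$ is trivial, then $\varphi$ vanishes
outside one simple root and $P$ is standard. If all the $H_\alpha$ contain $G^1$,
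then $P=G^1Q$ is standard. So all the $H_\alpha$ contain $N$, and one of them
equals $N$. Comparing the functions $\varphi$, we find that
\[
P=NP_\red\qquad\text{or}\qquad P=P':=NP^{\alpha_1}\cap G^1P^{\alpha_2}.
\]

\begin{proposition}\label{gtwo}
The group $G(k)$ has finitely many orbits on $(G/NQ)(k)$ for every smooth
$Q\supseteq B$. It has infinitely many orbits on $(G/P')(k)$.
\end{proposition}

\begin{proof}
The map $G/NB\to G/NQ$ is surjective on $k$-points, being a projection of flag
varieties of $G/N$. So for the first assertion we may take $Q=B$. The part of
$\cC=(G/NB)(k)$ lying in the open cell has short root coordinates in $K$ and long
root coordinates in $k$. It is a $k$-affine space of dimension $12$.

Let $\gamma=2\alpha_1+\alpha_2$ and $u=u_{-\gamma}(s)$. We claim that
\[
\dim_k\bigl(\g\cap\Ad(u)\Lie B_K\bigr)=2.
\]
The orbit map of $uo$ then has rank $12$. So the orbit is separable, and $G(k)uo$
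contains a nonempty open subset of $\cC$. Proposition \ref{open} then gives the
first assertion.

To prove the claim, decompose $\g$ into $\mathfrak{sl}_2(\gamma)$,
$\mathfrak{sl}_2(\alpha_2)$ and two $\gamma$-strings of length four. This
decomposition is compatible with $\Ad(u)$ and with $\Lie B$. The first summand
contributes nothing, since a nonzero vector field on $\proj^1_k$ cannot vanish at
a point of degree $3$. The second contributes its Borel subalgebra, of dimension
$2$.

Each string has a basis $v_0,v_1,v_2,v_3$ such that $v_0,v_1$ span its
intersection with $\Lie B$ and
\[
uv_0=v_0+sv_1+s^2v_2+s^3v_3,\qquad uv_1=v_1+2sv_2.
\]
Suppose that $a\,uv_0+b\,uv_1$ is rational over $k$. Then $a$, $c=as+b$ and
$2cs-as^2$ all lie in $k$. Hence $a=c=0$ and $b=0$. The claim is proved.

For the second assertion, consider the points
\[
c(z)=u_{-\alpha_1}(s)\,u_{-\alpha_2}(z)\,o,\qquad z\in K.
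\]
They belong to $(G/P')(k)$, because their images in $G/NP^{\alpha_1}$ and in
$G/G^1P^{\alpha_2}$ are rational. In the generalised hexagon of $G(K)$, they are
flags through the point $x=u_{-\alpha_1}(s)P^{\alpha_1}$, which is not rational
over $k$.

An element of $G(k)$ taking one $c(z)$ to another fixes $x$. The line of the flag
$c(0)$ is the only $k$-rational line through $x$, since two rational lines can
only meet in a rational point. So the element fixes $c(0)$. It also preserves the
intersection of the panel with $\cC$, which is given by $z\in\proj^1(k)$.

Thus it acts on $z$ through the stabiliser of $0$ in $\PGL_2(k)$. This group has
dimension $2$, so it has infinitely many orbits on $K$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{necessary}, we may assume that $[K:k]=p\leq3$ and
$P\subseteq G^1Q$. If $p=2$, then $X(k)$ is contained in $(G/Q)(K)$, which is a
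quotient of $(G/B)(K)$. So Theorem \ref{wolf} applies. If $p=3$, Proposition
\ref{three} treats the standard subgroups and Proposition \ref{gtwo} the others.
\end{proof}

\section{Largest smooth subgroups}

In this section $k$ is an arbitrary imperfect field, with separable closure $k_s$
and perfect closure $k_\infty$. The subgroup $P^\sm$ is the unique smooth
subgroup of $P$ having the same $k_s$-points \cite[C.4.1]{CGP}. Theorem
\ref{smooth} follows from the two propositions below.

\begin{proposition}
Let $P\subseteq\GL(V)$ be parabolic. Let $W_\bullet$ be the flag in
$V\otimes k_\infty$ whose stabiliser is $(P_{k_\infty})_\red$. Then $P^\sm$ is
the unit group of the algebra
\[
A=\{a\in\End_k(V) : aW_i\subseteq W_i\text{ for all }i\}.
\]
In particular, $P^\sm$ is connected and $k$-rational.
\end{proposition}

\begin{proof}
The algebra $A$ is the kernel of the $k$-linear map
\[
\End_k(V)\longrightarrow
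\bigoplus_i\Hom_{k_\infty}\bigl(W_i,(V\otimes k_\infty)/W_i\bigr).
\]
Since $k_\infty\otimes_kk_s=\bar k$, the algebra $A\otimes k_s$ consists of the
endomorphisms of $V\otimes k_s$ which preserve the flag over $\bar k$. Hence
$P(k_s)=(A\otimes k_s)^\times$. The unit group of $A$ is open in an affine space,
so it is smooth, and the result follows.
\end{proof}

The converse is an inseparable version of the classical encoding of modules by
systems of subspaces, as in \cite{Bre} and \cite{DR}. Here one subspace is
enough.

\begin{proposition}
Let $r\geq1$ and $p^m>2r+4$. To every finite-dimensional module $M$ over the free
algebra $k\langle a_1,\dots,a_r\rangle$ one can attach a parabolic subgroup $P_M$
of $G=\GL(M\oplus M)$, with the following properties.
\begin{enumerate}
\item $P_M$ is geometrically conjugate to $G^mQ$, where $Q$ is the stabiliser of
$M\oplus0$.
\item $P_M^\sm$ is the unit group of the endomorphism algebra of $M$.
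\item Two module structures on the same vector space give $G(k)$-conjugate
subgroups if and only if they are isomorphic.
\end{enumerate}
\end{proposition}

\begin{proof}
Choose $t\in k\setminus k^p$ and put $s=t^{1/p^m}$, which has degree $p^m$ over
$k$. Let $W_M\subset(M\oplus M)\otimes k(s)$ be the graph of
\[
\Phi_M=s+s^3a_1+s^4a_2+\dots+s^{r+2}a_r.
\]
This is a $k^{1/p^m}$-point of $G/Q$, hence a $k$-point of $G/G^mQ$. Let $P_M$ be
its stabiliser. Then (1) holds.

A $k$-linear map
$\left(\begin{smallmatrix}\alpha&\beta\\\gamma&\delta\end{smallmatrix}\right)$
sends $W_M$ into $W_{M'}$ if and only if
\[
\gamma+\delta\Phi_M=\Phi_{M'}\alpha+\Phi_{M'}\beta\Phi_M.
\]
Both sides are polynomials in $s$ of degree less than $p^m$, so we may compare
coefficients. Those of $1$, $s$ and $s^2$ give $\gamma=0$, $\delta=\alpha$ and
$\beta=0$. The remaining ones say that $\alpha\colon M\to M'$ is a homomorphism
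of modules. This proves (3). The same computation over $k_s$ proves (2).
\end{proof}

Taking $r=2$ gives the second part of Theorem \ref{smooth}. For the first part,
let $a_1,\dots,a_r$ generate a finite-dimensional algebra $A$, and let them act
on $M=A$ by right multiplication. The endomorphism algebra of $M$ is then $A$.

\begin{remark}
The subgroups $P_M$ contain the Frobenius kernel of $G$, but this plays no role
in the conjugacy problem. Put $V=M\oplus M$, and take the preimage of $P_M$ in
the stabiliser of the hyperplane $V\subset V\oplus k$. This is a parabolic
subgroup of $\GL(V\oplus k)$ which does not contain the Frobenius kernel. Two
such subgroups are again conjugate exactly when the modules are isomorphic.
\end{remark}

\end{document}
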